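# Row Ideals and the Torsion of Symmetric Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract** We settle a conjecture of Eisenbud and Ulrich on the torsion in the symmetric algebra of a linearly presented ideal. In characteristic zero, its first assertion holds precisely in at most three variables, and its second precisely in at most four. More generally, we determine the numbers of variables and of linear steps in the resolution for which each conclusion is valid.

## 1 Introduction

This note concerns the equations of a Rees algebra that do not come from the syzygies of the ideal. We first describe the modules that record these equations.

Throughout, $S=k[x_1,\dots,x_n]$ with $n\ge 2$, the field $k$ is algebraically closed of characteristic $0$, and $\mathfrak m=(x_1,\dots,x_n)$. Let $I\subset S$ be an ideal generated by a vector space $W$ of forms of degree $d$. A common factor of these forms only shifts degrees, so we take $\operatorname{codim} I\ge 2$. The kernel of the map from the symmetric algebra of $I$ to its Rees algebra is
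$$\mathcal A=\bigoplus_t \mathcal A_t,\qquad \mathcal A_t=\ker(\operatorname{Sym}_t I\to I^t).$$
Here $\operatorname{Sym}_tI$ is generated in degree $td$, and $\mathcal A_t$ is its torsion submodule.

The ideal $I$ is *of linear type on the punctured spectrum* if every $\mathcal A_t$ has finite length, so that $\mathcal A_t=H^0_{\mathfrak m}(\operatorname{Sym}_tI)$. It is *of fiber type* if every $\mathcal A_t$ is generated in degree $td$. This means that the Rees algebra is defined by the syzygies of $I$ together with the equations of the image of the rational map $\mathbf P^{n-1}\dashrightarrow \mathbf P(W)$. A module generated in degree $d$ is *linear for $s$ steps* if the $i$-th term of its minimal free resolution is generated in degree $d+i$ for all $i\le s$.

The following conjecture appears in Eisenbud, Huneke and Ulrich [2006]. It is Conjecture 1.6 in the arXiv version, whose numbering we use.

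**Conjecture 1.1** (Eisenbud and Ulrich) *Let $I$ be linearly presented and of linear type on the punctured spectrum. Then $I$ is of fiber type. If $I$ has a linear resolution, then $\mathfrak m\mathcal A=0$.*

The first assertion holds for perfect ideals of codimension 2 by Morey and Ulrich [1996], and for Gorenstein ideals of codimension 3 by Kustin, Polini and Ulrich [2017]. Eisenbud, Huneke and Ulrich proved that $\mathcal A_t$ is concentrated in degree $td$ when $I$ is $\mathfrak m$-primary and linear for $\lceil n/2\rceil$ steps. Their Example 9.3 shows that a linear presentation does not suffice for this when $n=3$. The conjectures of the same paper on when $I^t=\mathfrak m^{td}$ were recently proved by Yang [2026a, 2026b]. To our knowledge Conjecture 1.1 has remained open, even for $n=3$.

**Theorem 1.2** *Fix $n\ge2$ and $s\ge1$, and consider the ideals of $S$ that are generated in one degree, linear for $s$ steps, and of linear type on the punctured spectrum.*

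*(a) They are all of fiber type if and only if $n\le\min\{s+2,\,5\}$.*

*(b) They all satisfy $\mathfrak m\mathcal A=0$ if and only if $n\le\min\{s+1,\,4\}$.*

*Outside the range in (a), $\mathcal A_2$ can have a minimal generator of degree $2d+r$ with $r$ arbitrarily large. Outside the range in (b), no fixed power of $\mathfrak m$ annihilates all the modules $\mathcal A_2$.*

In Section 2 we use the observation of Eisenbud and Ulrich [2008] that the generalized rows of a presentation matrix cut out fibers, and so bound the dimension of the image. Applied to a module, it shows that one can delete general rows until an ideal remains, while keeping the higher Betti numbers and the torsion in the symmetric square.

In Section 3 we prove the positive statements. We also prove the first assertion of the conjecture in any number of variables when $\dim S/I\le1$ and $I$ is linear for $\lceil (n-1)/2\rceil$ steps.

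In Section 4 we construct the counterexamples. The simplest is the prime ideal of a smooth curve in $\mathbf P^3$, generated by ten forms of degree 7. We also give $\mathfrak m$-primary counterexamples with any prescribed number of linear steps.

## 2 Deleting rows of a presentation matrix

All $S$-modules whose resolutions we consider are finitely generated and graded, and ${}^*$ denotes $\operatorname{Hom}_S(-,S)$. Let $M$ be generated by $W=M_0$, with minimal presentation $\varphi:F_1\to S\otimes W$. A point $q\in\mathbf P(W)$ is a surjection $W\to k$, up to a scalar. Following Eisenbud and Ulrich [2008], we call the composite $F_1\to S\otimes W\to S$ the *generalized row* of $q$, and its image the *row ideal* of $q$.

If $T=(T_0,\dots,T_m)$ is a basis of $W$, then the entries of $T\cdot\varphi$ define
$$\operatorname{Proj}\operatorname{Sym}\widetilde M\subset \mathbf P^{n-1}\times\mathbf P(W).$$
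Hence the row ideal of $q$ defines the fiber of this scheme over $q$.

As a first consequence, the conjecture on fiber type holds asymptotically when these fibers do not jump.

**Proposition 2.1** *Let $I$ be as in Conjecture 1.1, and let $Y\subset\mathbf P(W)$ be the closure of the image of the associated rational map. If the row ideals of all points of $Y$ have the same codimension, then $\mathcal A_t$ is generated in degree $td$ for $t\gg0$.*

*Proof.* Write $T\cdot\varphi=(x_1,\dots,x_n)\cdot B$, where $B$ is a matrix of linear forms in $k[T]$. Then $\operatorname{Sym}I=\operatorname{Sym}_{k[T]}(\operatorname{coker}B)$, and the rank of $B$ at $q$ is the codimension of the row ideal of $q$. The ideal of $Y$ is $J=\bigoplus_t[\mathcal A_t]_{td}$.

By hypothesis, $(\operatorname{Sym}I/J\operatorname{Sym}I)[T_i^{-1}]$ is the symmetric algebra of a projective module over a domain, so it is a domain. The image of $\mathfrak m$ in it is nonzero, and hence the image of $\mathcal A$ is zero. Thus a power of $(T_0,\dots,T_m)$ annihilates the finitely generated $\operatorname{Sym}I$-module $\mathcal A/J\operatorname{Sym}I$. ∎

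The next result passes from modules to ideals. It is a graded counterpart of the generic Bourbaki ideals of Simis, Ulrich and Vasconcelos [2003].

**Proposition 2.2** *Suppose that $n\ge3$. Let $M\ne0$ be a torsion-free module generated in degree $0$, and assume:*

*(i) no generalized row of its minimal presentation is zero;*

*(ii) each stalk of $\widetilde M$ is free, or is the direct sum of a free module and an ideal generated by a regular sequence.*

*Then there is an ideal $I$, generated in a single degree $d$ and of linear type on the punctured spectrum, such that*
$$\operatorname{Tor}_i(I(d),k)\cong\operatorname{Tor}_i(M,k)\quad\text{for } i\ge1 .$$
*Moreover there is an injection $H^0_{\mathfrak m}(\operatorname{Sym}_2M)\to\mathcal A_2(2d)$, which is an isomorphism if $\operatorname{depth}M\ge2$.*

*Proof.* Let $e$ be the rank of $M$. The symmetric algebra of a complete intersection ideal in a regular local ring is a Cohen–Macaulay domain. By (ii), therefore, $V=\operatorname{Spec}\operatorname{Sym}\widetilde M$ is integral and Cohen–Macaulay of dimension $n+e-1$, and $Z=\operatorname{Proj}\operatorname{Sym}\widetilde M$ is integral of dimension $n+e-2$. By (i), the fibers of $Z\to\mathbf P(W)$ have dimension at most $n-2$. The image thus has dimension at least $e$.

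Let $U\subset W$ be a general subspace of dimension $e-1$. The map $S\otimes U\to M$ is injective, and its cokernel $N$ has rank one. A presentation of $N$ is obtained by deleting $e-1$ rows from that of $M$, and $\operatorname{Tor}_i(N,k)\cong\operatorname{Tor}_i(M,k)$ for $i\ge1$.

The scheme $\operatorname{Proj}\operatorname{Sym}\widetilde N$ is the preimage in $Z$ of a general linear space of codimension $e-1$. Since $e-1$ is less than the dimension of the image of $Z$, this preimage is irreducible by Bertini's theorem (Jouanolou [1983], Théorème 6.10). It surjects onto $\mathbf P^{n-1}$, so the cone $V'=\operatorname{Spec}\operatorname{Sym}\widetilde N$ is irreducible as well.

Over a dense open subset of $\mathbf P^{n-1}$ the cone $V'$ is a line bundle, so it is generically reduced of dimension $n$. It is defined in $V$ by a basis of $U$, which must therefore be a regular sequence. Hence $V'$ is Cohen–Macaulay, and so integral.

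It follows that the torsion of every $\operatorname{Sym}_tN$ has finite length. Since $H^0_{\mathfrak m}(M)=0=H^1_{\mathfrak m}(S)$, the module $N$ itself is torsion-free. Embedding it in $N^{**}\cong S(d)$ gives $N\cong I(d)$ for an ideal $I$ with the first properties claimed.

The Koszul complex of $U$ on $\operatorname{Sym}M$ has the strand
$$0\to S\otimes\Lambda^2U\to M\otimes_k U\to\operatorname{Sym}_2M\to\operatorname{Sym}_2N\to0 .$$
It is exact at the last two terms, and exact everywhere on the punctured spectrum. In particular the first map is injective. Let $Q$ be its cokernel. As $n\ge 3$, we have $H^0_{\mathfrak m}(Q)=0$ and $H^1_{\mathfrak m}(Q)=H^1_{\mathfrak m}(M)\otimes_k U$. The first equality shows that $Q\to\operatorname{Sym}_2M$ is injective. The exact sequence
$$0\to H^0_{\mathfrak m}(\operatorname{Sym}_2M)\to H^0_{\mathfrak m}(\operatorname{Sym}_2N)\to H^1_{\mathfrak m}(M)\otimes_k U$$
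finishes the proof. ∎

Condition (i) holds whenever $\varphi^*$ is a differential in some minimal free resolution, since a zero generalized row gives a minimal generator in the kernel of $\varphi^*$.

## 3 How to locate the generators of the torsion

We say that a module *has no low socle* if it has no nonzero socle element of degree less than $-n$. By local duality, $H^0_{\mathfrak m}(N)_j$ is dual to $\operatorname{Ext}^n(N,S)_{-j-n}$. Thus
$$H^0_{\mathfrak m}(N)\text{ is generated in degrees}\le0\iff \operatorname{Ext}^n(N,S)\text{ has no low socle.}\tag{1}$$
We also use the fact that
$$\operatorname{Ext}^c(N,S)\text{ has zero socle if }c\le\operatorname{codim}N\text{ and }c<n.\tag{2}$$
Indeed, up to a shift this module is $\operatorname{Hom}(N,S/(f_1,\dots,f_c))$ for a regular sequence $f_1,\dots,f_c$ annihilating $N$.

We compute with complexes that are only approximately resolutions. This method goes back to Gruson, Lazarsfeld and Peskine [1983]. Kustin, Polini and Ulrich [2020] used it to bound the degrees of generators of local cohomology.

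**Lemma 3.1** *Let $C:\ \cdots\to C_1\to C_0$ be a finite complex of graded free modules, with homology $H_i$. Suppose that $\dim H_i\le h$ for all $i\ge1$. There is a map*
$$\delta:\operatorname{Ext}^{n-2}(H_1,S)\to\operatorname{Ext}^n(H_0,S)$$
*with the following properties.*

*(a) If $h\le3$, then $\ker\delta$ is a subquotient of $H^{n-1}(C^*)$.*

*(b) If $h\le2$, then there is an exact sequence*
$$H^{n-1}(C^*)\to\operatorname{Ext}^{n-2}(H_1,S)\xrightarrow{\ \delta\ }\operatorname{Ext}^n(H_0,S)\to H^n(C^*).$$

*(c) If $h\le1$, then $\operatorname{Ext}^n(H_0,S)$ embeds in $H^n(C^*)$.*

*Proof.* Take for $\delta$ the differential $E_2^{n-2,1}\to E_2^{n,0}$ of the spectral sequence
$$E_2^{p,q}=\operatorname{Ext}^p(H_q,S)\Rightarrow H^{p+q}(C^*).$$
We have $E_2^{p,q}=0$ for $q\ge1$ and $p<n-h$. If $h\le 3$, no nonzero differential enters position $(n-2,1)$, so $\ker\delta=E_\infty^{n-2,1}$. If $h\le2$, this term is a quotient of $H^{n-1}(C^*)$, and $\operatorname{coker}\delta=E_\infty^{n,0}\subset H^n(C^*)$. If $h\le1$, the source of $\delta$ is zero. ∎

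For a complex $F$ of free modules, let $\operatorname{Sym}_tF$ be the coinvariants of $F^{\otimes t}$ under the symmetric group, acting with the usual signs. Its $j$-th term is the sum of the modules
$$\operatorname{Sym}_{a_0}F_0\otimes\Lambda^{a_1}F_1\otimes\operatorname{Sym}_{a_2}F_2\otimes\cdots\qquad\Big(\sum a_i=t,\ \ \sum ia_i=j\Big).$$
In characteristic $0$ this complex is a natural direct summand of $F^{\otimes t}$. If $F$ resolves $M$, its homology therefore depends only on $M$, and $H_0(\operatorname{Sym}_tF)=\operatorname{Sym}_tM$.

For the rest of this section, $I$ is of linear type on the punctured spectrum, $M=I(d)$, and $F$ is the minimal free resolution of $M$. Note that $F_i=0$ for $i\ge n$.

**Lemma 3.2** *If $P\ne\mathfrak m$ is a prime with $\operatorname{pd}I_P\le1$, then $(\operatorname{Sym}_tF)_P$ is acyclic.*

*Proof.* We may replace $F_P$ by a resolution $0\to S_P^{\mu-1}\to S_P^{\mu}$. The sum of its symmetric powers is the Koszul complex on the $\mu-1$ forms defining $\operatorname{Sym}I_P$ in $S_P[T_1,\dots,T_\mu]$. These forms define the Rees algebra, so they generate an ideal of codimension $\mu-1$. Hence their Koszul complex is acyclic. ∎

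**Proposition 3.3** *Suppose that $I$ has a linear resolution, and that $\operatorname{pd}I_P\le1$ whenever $\dim S/P\ge2$. Then $\mathcal A_t$ is concentrated in degree $td$ for every $t$.*

*Proof.* Set $C=\operatorname{Sym}_tF$. By Lemmas 3.2 and 3.1(c), $\operatorname{Ext}^n(\operatorname{Sym}_tM,S)$ is a subquotient of $C_n^*$, which vanishes in degrees below $-n$. ∎

To control only the generators, we can weaken each hypothesis by one.

**Theorem 3.4** *Suppose that $n\ge3$, that $I$ is linear for $n-2$ steps, and that $\operatorname{pd}I_P\le1$ whenever $\dim S/P\ge3$. Then $I$ is of fiber type.*

*Proof.* Fix $t\ge2$ and set $C=\operatorname{Sym}_tF$. Let $C'\subset C$ be the subcomplex of summands not involving $F_{n-1}$, and put $D=(C/C')^*$. Since $C'_j$ is generated in degree $j$, the sequence $0\to D\to C^*\to C'^*\to0$ shows that

- $H^{n-1}(D)\to H^{n-1}(C^*)$ is surjective in degrees $\le-n$;
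- $H^{n}(D)\to H^{n}(C^*)$ is injective in degrees $\le-n$ and bijective in degrees $<-n$.

Because $2(n-1)>n$, the complex $C/C'$ ends, in homological degrees $n$ and $n-1$, with
$$F_{n-1}\otimes(\operatorname{Sym}_{t-1}F)_1\xrightarrow{\ \pm1\otimes\partial\ }F_{n-1}\otimes(\operatorname{Sym}_{t-1}F)_0 .$$
Thus $H^{n-1}(D)=F_{n-1}^*\otimes(\operatorname{Sym}_{t-1}M)^*$. Let $\epsilon:F\to S(d)$ be the augmentation. As $\operatorname{codim}I\ge2$, the module $(\operatorname{Sym}_{t-1}M)^*$ is free with basis $\epsilon^{t-1}$. We draw two conclusions.

First, the cokernel of $D^{n-1}\to D^n$ has projective dimension at most $2<n$, so its submodule $H^n(D)$ has zero socle. By the comparison above, $H^n(C^*)$ has no low socle.

Second, consider the map of complexes
$$C\to F((t-1)d),\qquad f_1\cdots f_t\mapsto\sum_j\Big(\prod_{i\ne j}\epsilon(f_i)\Big)f_j .$$
Its dual carries $F_{n-1}^*(-(t-1)d)$ onto $F_{n-1}^*\otimes\epsilon^{t-1}=H^{n-1}(D)$. The image of $H^{n-1}(D)$ in $H^{n-1}(C^*)$ is therefore a quotient of a shift of $\operatorname{Ext}^{n-1}(I,S)=\operatorname{Ext}^n(S/I,S)$, which has finite length. So every element of $H^{n-1}(C^*)$ of degree $\le-n$ is annihilated by a power of $\mathfrak m$.

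By Lemma 3.2 we may use the exact sequence of Lemma 3.1(b). Let $\xi$ be a socle element of $\operatorname{Ext}^n(\operatorname{Sym}_tM,S)$ of degree $<-n$. By the first conclusion it maps to zero in $H^n(C^*)$, so $\xi=\delta(\xi')$. Each $x_i\xi'$ comes from an element of $H^{n-1}(C^*)$ of degree $\le-n$. By the second conclusion a power of $\mathfrak m$ annihilates $\xi'$, and (2) gives $\xi'=0$. The theorem now follows from (1). ∎

For ideals of small dimension, half as many linear steps suffice. The proof splits a cycle at a vanishing component, as in Section 2 of Eisenbud, Huneke and Ulrich [2006]. We apply the splitting one step earlier, to the chains whose boundaries are the multiples of the cycle by the variables.

**Theorem 3.5** *Suppose that $n\ge3$ and $\dim S/I\le1$. If $I$ is linear for $\lceil(n-1)/2\rceil$ steps, then $I$ is of fiber type.*

*Proof.* For $j\ge1$, the cone of the augmentation $F^{\otimes j}\to S(jd)$ has all its homology supported on $V(I)$. Dualizing the cone and using (2), we see that
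$$H^b((F^{\otimes j})^*)=0\ \text{ for }0<b<n-2,\qquad H^{n-2}((F^{\otimes j})^*)\text{ has zero socle.}\tag{3}$$

We show by induction on $t$ that $H^n((F^{\otimes t})^*)$ has no low socle. This suffices: by Lemma 3.1(c) and (1), $H^0_{\mathfrak m}(M^{\otimes t})$ is then generated in degree $0$, and so is its direct summand $\mathcal A_t(td)$. For $t=1$ the cohomology module is zero.

Let $t\ge2$, $G=F^{\otimes(t-1)}$ and $K=F^*\otimes G^*$. Put $p=\lceil(n-1)/2\rceil$ and $q=n-1-p$, so that $1\le q\le p\le n-2$. Consider the subcomplexes
$$D_+=F^*_{>p}\otimes G^*,\qquad D_-=F^*\otimes G^*_{>q}.$$
We have
$$K^n=D_+^n\oplus D_-^n,\qquad K^{n-1}=D_+^{n-1}\oplus D_-^{n-1}\oplus(F_p^*\otimes G_q^*),$$
and the last summand is generated in degree $-(n-1)$.

Let $z=z_++z_-\in K^n$ represent a socle element of degree $<-n$, and write $x_iz=\partial y_i$. Since $\deg y_i\le-n$, the component of $y_i$ in $F_p^*\otimes G_q^*$ vanishes. Hence $x_iz_\pm$ is a boundary in $D_\pm$. Since $K$ is a complex of free modules, $z_\pm$ is a cycle, and it represents a socle element of $H^n(D_\pm)$. It remains to show that these two modules have no low socle.

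Filter $D_+$ by the index $a$ of $F_a^*$, where $2\le p+1\le a\le n-1$. The factors contribute $F_a^*\otimes H^{n-a}(G^*)$ to the $n$-th cohomology. By (3) this is zero for $a\ge3$. Thus $H^n(D_+)$ embeds in $F_2^*\otimes H^{n-2}(G^*)$, which has zero socle.

The complex $D_-$ contains $H^0(F^*)\otimes G^*_{>q}=G^*_{>q}(-d)$. The $n$-th cohomology of this subcomplex is $H^n(G^*)(-d)$, because $q+1\le n-1$. Filter the quotient complex by the index $b\ge q+1\ge2$ of $G_b^*$. By (3), the quotient has no cohomology below $n$, and its $n$-th cohomology embeds in $H^{n-2}(F^*)\otimes G_2^*$. We obtain an exact sequence
$$0\to H^n(G^*)(-d)\to H^n(D_-)\to H^{n-2}(F^*)\otimes G_2^* .$$
The left term has no low socle by induction, and the right term has zero socle by (3). ∎

If $I$ is $\mathfrak m$-primary, then $\mathcal A_t$ is a quotient of $H^0_{\mathfrak m}(I^{\otimes t})$ over any field. In that case Theorem 3.5 holds in every characteristic.

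## 4 Ideals with torsion in high degrees

Our first examples come from modules of finite length. Let $E\neq 0$ be such a module, with minimal free resolution $L$. Suppose that $1\le p\le n-1$ and that $L_p$ is generated in one degree. Define
$$M_p(E)=\operatorname{coker}(L_{p-1}^*\to L_p^*),$$
shifted so as to be generated in degree $0$.

Since $L^*$ is again a resolution, $M_p(E)$ is torsion-free of projective dimension $p$ and depth $n-p$. It is free on the punctured spectrum, and $\operatorname{Ext}^p(M_p(E),S)$ is a shift of $E$. Direct sums of such modules satisfy the hypotheses of Proposition 2.2.

For $E_r=S/\mathfrak m^{r+1}$, the module $M_p(E_r)$ is linear for $p-1$ steps, and its resolution ends with $S(-p-r)$. Hence
$$\operatorname{Ext}^p(M_p(E_r),S)=E_r(p+r).$$

We use the acyclicity lemma of Peskine and Szpiro [1973]: a free complex of length at most $n$ whose higher homology has finite length is acyclic. If $M'=M_p(E)$ and $M''=M_{n-p}(E')$, it shows that the tensor product of their resolutions resolves $M'\otimes M''$. Therefore
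$$\operatorname{Ext}^n(M'\otimes M'',S)=\operatorname{Ext}^p(M',S)\otimes\operatorname{Ext}^{n-p}(M'',S).\tag{4}$$

**Proposition 4.1** *For every $r\ge1$ there are ideals, generated in one degree $d$ and of linear type on the punctured spectrum, of the following two kinds.*

*(a) If $n\ge4$, an ideal that is linear for $n-3$ steps and for which $\mathcal A_2$ has a minimal generator of degree $2d+r$.*

*(b) If $n\ge3$, an ideal that is linear for $n-2$ steps and for which $\mathfrak m^r\mathcal A_2\ne0$.*

*Proof.* We apply Proposition 2.2 to a module $M=M'\oplus M''$. Its symmetric square has $M'\otimes M''$ as a direct summand.

For (a), take $M'=M_{n-2}(E_r)$ and $M''=M_2(k)$. The second module has a linear resolution, and $\operatorname{depth}M\ge2$. By (4) we have $\operatorname{Ext}^n(M'\otimes M'',S)=k(n+r)$. Thus $k(-r)$ is a direct summand of $H^0_{\mathfrak m}(\operatorname{Sym}_2M)\cong\mathcal A_2(2d)$.

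For (b), take $M'=M_{n-1}(E_r)$ and $M''=M_1(\omega)$, where $\omega=\operatorname{Ext}^n(E_r,S)$. The module $\omega$ is linearly presented, so $M''$ has a linear resolution. By (4), $\operatorname{Ext}^n(M'\otimes M'',S)$ is a shift of $E_r\otimes\omega=\omega$. This module is not annihilated by $\mathfrak m^r$, and its dual embeds in a shift of $\mathcal A_2$. ∎

**Example 4.2** In four variables the conjecture fails even for the ideals of smooth curves. Apply Proposition 2.2 to $M=M_2(E_r)$ with $r\ge1$, and let $F$ be the resolution of $M$. The complex $\operatorname{Sym}_2F$ has length 4 and is acyclic, so
$$\operatorname{Ext}^4(\operatorname{Sym}_2M,S)=\operatorname{Sym}_2\operatorname{Ext}^2(M,S)=E_r(2r+4).$$
The ideal $I$ is linearly presented, while $\mathcal A_2$ is nonzero exactly in the degrees from $2d+r$ to $2d+2r$. Comparing first Chern classes gives $d=\binom{r+4}{3}-r-2$.

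The ideal $I$ is saturated. It defines the degeneracy locus of $e-1$ general sections of the globally generated bundle $\widetilde M$ of rank $e$ on $\mathbf P^3$. By Kleiman [1974] this locus is a smooth curve. It is connected because $H^2_{\mathfrak m}(I)$ begins in degree $d-2>0$. For $r=1$ the resolution is
$$0\to S(-10)\to S(-8)^{10}\to S(-7)^{10}\to I\to0,$$
and $\mathcal A_2$ has dimensions $0,4,1$ in degrees $14,15,16$.

To obtain examples with a linear resolution we use the higher homology of $\operatorname{Sym}_2F$. A line bundle $\mathcal G$ on a projective variety $X$ is *Ulrich* if $\mathcal G(-1),\dots,\mathcal G(-\dim X)$ have no cohomology. In that case $\bigoplus_jH^0(\mathcal G(j))$ is a Cohen–Macaulay module, generated in degree $0$, with a linear resolution (Eisenbud and Schreyer [2003], Proposition 2.1).

**Proposition 4.3** *Let $X\subset\mathbf P^{m+3}\subset\mathbf P^{n-1}$ be a smooth projective variety of dimension $m\in\{1,2\}$, where the second inclusion is linear. Let $\mathcal G$ be an Ulrich line bundle on $X$. There is an ideal $I$ with a linear resolution, of linear type on the punctured spectrum, and a surjection of graded $S$-modules*
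$$\mathcal A_2(2d)\longrightarrow\bigoplus_{j\ge0}H^1\big(X,\ \mathcal G^2\otimes\omega_X^{-1}(j-m-2)\big).$$

*Proof.* Let $G=\bigoplus_jH^0(\mathcal G(j))$, and define $M$ by a minimal free cover
$$0\to M(-1)\to S^e\to G\to0 .$$
The module $M$ is generated in degree $0$, has a linear resolution $F$, and has depth $m+2$. The dual of the resolution of $G$ is a minimal resolution, so $M$ satisfies condition (i) of Proposition 2.2. It satisfies (ii) because $\widetilde M$ is locally isomorphic to $\mathcal O^{e-1}\oplus\mathcal I_X$. We obtain an ideal $I$ with a linear resolution and $\mathcal A_2(2d)\cong H^0_{\mathfrak m}(\operatorname{Sym}_2M)$.

Put $C=\operatorname{Sym}_2F$. Its higher homology is supported on the cone over $X$, so has dimension at most 3. The module $C_{n-1}^*$ vanishes in degrees $\le-n$, so by Lemma 3.1(a) the map $\delta$ is injective in those degrees. By local duality, the map
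$$H^0_{\mathfrak m}(\operatorname{Sym}_2M)\to H^2_{\mathfrak m}(H_1(C))=\bigoplus_jH^1(\mathcal H(j))$$
is surjective in degrees $\ge0$, where $\mathcal H$ is the sheaf associated to $H_1(C)$.

It remains to compute $\mathcal H$. It is the part of $\mathcal Tor_1(\widetilde M,\widetilde M)$ fixed by the exchange of the two factors. If $\mathcal N$ denotes the conormal bundle of $X$ in $\mathbf P^{n-1}$, then
$$\mathcal Tor_1(\widetilde M,\widetilde M)\cong\mathcal Tor_3(\mathcal G,\mathcal G)(2)\cong\Lambda^3\mathcal N\otimes\mathcal G^2(2).$$
The exchange is an automorphism of the algebra $\mathcal Tor_\bullet(\mathcal O_X,\mathcal O_X)=\Lambda^\bullet\mathcal N$. It acts by $-1$ on $\mathcal N$, hence by $-1$ on $\mathcal Tor_3(\mathcal G,\mathcal G)$. The first isomorphism above is induced by the tensor square of the connecting map $\mathcal G[-1]\to\widetilde M(-1)$, and the odd shift contributes a second sign. So the exchange acts trivially on $\mathcal Tor_1(\widetilde M,\widetilde M)$, and $\mathcal H=\Lambda^3\mathcal N\otimes\mathcal G^2(2)$.

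The conormal bundle of $X$ in $\mathbf P^{m+3}$ is a direct summand of $\mathcal N$. It has rank 3 and determinant $\omega_X^{-1}(-m-4)$. Thus $\mathcal G^2\otimes\omega_X^{-1}(-m-2)$ is a direct summand of $\mathcal H$. ∎

**Theorem 4.4** *For every $a\ge1$ there are ideals with linear resolution, of linear type on the punctured spectrum, of the following two kinds.*

*(a) If $n\ge6$, an ideal for which $\mathcal A_2$ has a minimal generator of degree $2d+a+3$.*

*(b) If $n\ge5$, an ideal for which $\mathfrak m^a\mathcal A_2\ne0$.*

*Proof.* Let $X_a$ be a smooth plane curve of degree $2a+3$. Its genus $g$ satisfies $g-1=a(2a+3)$. Choose a general line bundle $\theta_a$ of degree $g-1$, and set $\eta_a=\theta_a^2\otimes\omega_{X_a}^{-1}$. Doubling is surjective on the Jacobian, so $\eta_a(a)$ is also general of degree $g-1$. Hence neither $\theta_a$ nor $\eta_a(a)$ has any cohomology. By Riemann–Roch,
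$$H^0(\eta_a(j))\ne0\iff j>a,\qquad H^1(\eta_a(j))\ne0\iff j<a.\tag{5}$$

For (b), take $X=X_a\subset\mathbf P^2\subset\mathbf P^4$ and $\mathcal G=\theta_a(1)$. By Proposition 4.3, $\mathcal A_2(2d)$ maps onto $\bigoplus_{j\ge0}H^1(\eta_a(j-1))$. A general linear form maps each graded piece of this module onto the next, and the piece of degree $a$ is nonzero by (5). Thus $\mathfrak m^a$ does not annihilate it.

For (a), put $b=a+4$ and $X=X_a\times X_b$. Embed $X$ in $\mathbf P^5$ by a general projection of the Segre embedding. The bundle $\mathcal G=\theta_a(1)\boxtimes\theta_b(2)$ is Ulrich by the Künneth formula; this is the construction of Eisenbud and Schreyer [2003] for products. We have
$$\mathcal G^2\otimes\omega_X^{-1}(j-4)=\eta_a(j-2)\boxtimes\eta_b(j).$$
The Künneth decomposition is compatible with multiplication by linear forms, so $\mathcal A_2(2d)$ maps onto
$$\bigoplus_{j\ge0}H^0(\eta_a(j-2))\otimes H^1(\eta_b(j)).$$
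By (5) this module is nonzero and concentrated in degree $a+3$. Hence $\mathcal A_2(2d)$ has a minimal generator of that degree. ∎

*Proof of Theorem 1.2.* If $P$ has height at most 2, then $\operatorname{pd}I_P\le1$. The local hypothesis of Proposition 3.3 is therefore automatic for $n\le4$, and that of Theorem 3.4 is automatic for $n\le5$. These two results prove sufficiency in (b) and in (a), with Proposition 3.3 also covering the case $n=2$ of (a).

Proposition 4.1 gives the required counterexamples to (a) for $n\ge s+3$ and to (b) for $n\ge s+2$. Theorem 4.4 gives them, for every $s$, when $n\ge6$ and $n\ge5$ respectively. ∎

Finally, the number of linear steps in Theorem 3.5 must grow linearly with $n$, even for $\mathfrak m$-primary ideals. The following construction is modeled on the example of Conca and Herzog [2003] of two ideals with linear resolutions whose product has none.

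**Example 4.5** Fix $s\ge1$ and set $n=6s+7$. Call four of the variables $u,v,y,z$. Divide the others into three sets of size $2s+1$, with products $\alpha,\beta,\gamma$. Let $K$ be generated by the squares of all the variables, followed by
$$yz,\quad yuv,\quad yu\alpha,\quad yv\beta,\quad zu\gamma,\quad zv\gamma .$$
The successive colon ideals of these six monomials among themselves are $(z)$, $(z,v)$, $(z,u)$, $(y)$, $(y,u)$. So the colon of all earlier generators of $K$ by any of the six is generated by variables and squares of variables. Mapping cones show that $\operatorname{Tor}_i(K,k)$ lives in degrees at most $2s+3+2i$.

Put $d=3s+3$ and $I=K\cap\mathfrak m^d$. For $i\le s$, both $\operatorname{Tor}_i(K,k)$ and $\operatorname{Tor}_{i+1}(K/I,k)$ live in degrees at most $d+i$. Hence the $\mathfrak m$-primary ideal $I$ is generated in degree $d$ and linear for $s$ steps.

Let $w$ be the product of all the variables, which has degree $2d+1$. Only two products of two generators of $K$ divide $w$:
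$$(yu\alpha)(zv\gamma)=w/\beta,\qquad(yv\beta)(zu\gamma)=w/\alpha .$$
The relations of $\operatorname{Sym}_2K$ only identify multiples of pairs with a common member. So $\operatorname{Sym}_2K$ has dimension 2 in multidegree $w$, and dimension at most 1 in each multidegree $w/x_i$. Its torsion therefore has a minimal generator of multidegree $w$.

The map $\operatorname{Sym}_2I\to\operatorname{Sym}_2K$ is surjective in degrees $\ge2d$ and commutes with the maps to $S$. The generator thus lifts to a minimal generator of $\mathcal A_2$ of degree $2d+1$, and $I$ is not of fiber type.

## 5 Some remaining questions

1. What is the least $n$ for which an $\mathfrak m$-primary ideal that is linear for $s$ steps can fail to be of fiber type? By Theorem 3.5 and Example 4.5, it lies between $2s+2$ and $6s+7$.

2. Under the hypotheses of Conjecture 1.1, is $\mathcal A_t$ generated in degree $td$ for all $t\gg0$? By Proposition 2.1, a counterexample would need row ideals of different codimensions over $Y$.

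3. Are the ranges in Theorem 1.2 the same in positive characteristic?

## References

A. Conca and J. Herzog: Castelnuovo–Mumford regularity of products of ideals. Collect. Math. 54 (2003) 137–152.

D. Eisenbud, C. Huneke and B. Ulrich: The regularity of Tor and graded Betti numbers. Amer. J. Math. 128 (2006) 573–605; arXiv:math/0405373.

D. Eisenbud and F.-O. Schreyer: Resultants and Chow forms via exterior syzygies. With an appendix by J. Weyman. J. Amer. Math. Soc. 16 (2003) 537–579.

D. Eisenbud and B. Ulrich: Row ideals and fibers of morphisms. Michigan Math. J. 57 (2008) 261–268.

L. Gruson, R. Lazarsfeld and C. Peskine: On a theorem of Castelnuovo, and the equations defining space curves. Invent. Math. 72 (1983) 491–506.

J.-P. Jouanolou: Théorèmes de Bertini et applications. Progress in Mathematics, 42. Birkhäuser, Boston, 1983.

S. Kleiman: The transversality of a general translate. Compositio Math. 28 (1974) 287–297.

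A. Kustin, C. Polini and B. Ulrich: The equations defining blowup algebras of height three Gorenstein ideals. Algebra Number Theory 11 (2017) 1489–1525.

A. Kustin, C. Polini and B. Ulrich: Degree bounds for local cohomology. Proc. London Math. Soc. 121 (2020) 1251–1267.

S. Morey and B. Ulrich: Rees algebras of ideals with low codimension. Proc. Amer. Math. Soc. 124 (1996) 3653–3661.

C. Peskine and L. Szpiro: Dimension projective finie et cohomologie locale. Publ. Math. IHÉS 42 (1973) 47–119.

A. Simis, B. Ulrich and W. Vasconcelos: Rees algebras of modules. Proc. London Math. Soc. 87 (2003) 610–646.

F. Yang: The Eisenbud–Huneke–Ulrich conjecture and bounds on minimal generators. arXiv:2609.12302 (2026a).

F. Yang: A proof of the Eisenbud–Huneke–Ulrich conjecture. arXiv:2609.25385 (2026b).
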